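# Matroid Intersection in the Dark

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the optimal competitive ratios of edge-weighted Oblivious Bipartite Matching when the matched vertices must be independent in a matroid. The ratio is exactly $1-1/\mathrm e$ with a matroid on one side, and exactly $1/2$ with matroids on both sides. For the intersection of $k$ matroids it is exactly $1/k$. The upper bounds hold against adaptive algorithms with unlimited computation. They separate the oblivious and query-commit models for matroid intersection, which answers the matroid version of a question posed by Huang, Sun, Wu, and Zhao (FOCS 2025).

In contrast, matroids that are local to the vertices do not bring back the $1-1/\mathrm e$ barrier. In the unweighted case, Ranking is $0.69$-competitive when every vertex has an arbitrary matroid on its incident edges. The proof needs no computer.

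## 1 Introduction

In many markets, the only way to learn whether two parties are compatible is to propose the match, and a successful proposal is binding. The matches may also be subject to quotas, shared resources, or diversity requirements, which are commonly modeled by matroids. Under two matroid constraints, trying the pairs from heaviest to lightest secures half of the optimum. We ask for which constraints this can be improved.

In *Query-Commit Matching*, the edges exist independently with known probabilities. For weighted bipartite graphs, Gamlath, Kale, and Svensson [GKS19] obtained the ratio $1-1/\mathrm e$, later improved in [DF23, CHLT25].

In *Oblivious Matching*, an adversary chooses the edges, so a guarantee holds under arbitrary correlations. Tang, Wu, and Zhang [TWZ23] reached $1-1/\mathrm e$ for weighted bipartite graphs by giving random ranks to one side. Huang, Sun, Wu, and Zhao [HSWZ25] gave ranks to both sides and reached $0.659$. Peng and Tang [PT26] raised this to $0.698$. The last two algorithms outperform the earlier weighted algorithms that use the probabilities. Following [DF23], the authors of [HSWZ25] asked whether the two models have different optimal ratios at all.

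These results leave open whether ranks on both sides are really needed to break $1-1/\mathrm e$, and whether the gain over greedy survives matroid constraints.

### 1.1 Our Contributions

> **Main Theorem.** The optimal competitive ratio of Oblivious Bipartite Matching is
> 1. exactly $1-1/\mathrm e$, if the matched vertices of one side must be independent in a given matroid;
> 2. exactly $1/2$, if this is required on both sides.
>
> For the oblivious intersection of $k$ matroids it is exactly $1/k$. All three statements hold both with and without weights.
>
> **Corollary.** For unweighted matroid intersection, the optimal ratio is strictly larger in the query-commit model than in the oblivious model.

The main work lies in the upper bounds. We place the existing edges in random subspaces of a large known vector space. A *hiding lemma* (Section 5.1) shows that, until a subspace is almost spanned, its vectors are discovered in the same order, in distribution, as unrelated random vectors would be. The adversary can then dictate the order of discovery through multiplicities alone. So every algorithm behaves like greedy with the worst tie-breaking.

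The outcome is different when each matroid concerns the edges of a single vertex.

> **Local Constraints.** Suppose that every vertex of a simple unweighted bipartite graph has an arbitrary matroid on its incident edges. Then Ranking is $0.69$-competitive.

This covers $b$-matching and nested quotas. It also gives the ratio $0.69$ for online welfare maximization with matroid rank valuations in random order.

| Constraint | Lower bound | Upper bound |
|---|---|---|
| Matching | $0.698$ [PT26] | $0.7961$ [HSWZ25] |
| Local matroids (unweighted) | $\mathbf{0.69}$ | $0.7961$ [HSWZ25] |
| Matroid on one side | $\mathbf{1-1/e}$ | $\mathbf{1-1/e}$ |
| Matroids on both sides | $1/2$ (greedy) | $\mathbf{1/2}$ |
| $k$ matroids | $1/k$ (greedy) | $\mathbf{1/k}$ |

*Table 1: Oblivious competitive ratios. The results of this paper are in bold.*

The first row is not changed by this paper. For ordinary matchings, we neither improve the ratio $0.698$ nor decide the separation question.

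### 1.2 Further Related Works

**Ranking.** Ranking is due to Karp, Vazirani, and Vazirani [KVV90], and its analysis by gain sharing to Devanur, Jain, and Kleinberg [DJK13]. With ranks on both sides, its ratio for bipartite matching is at most $0.727$ [KMT11]. The lower bounds $0.696$ [MY11] and $0.698$ [PT26] are computer-assisted. Our analysis starts from the two-curve framework of [HTWZ19, HSWZ25]. For general graphs, see [DY26].

**Matroid Constraints.** Hathcock et al. [HJPSZ24] proved that Ranking is $(1-1/\mathrm e)$-competitive for matroid rank valuations in adversarial order. Guruganesh and Singla [GS17] beat $1/2$ for matroid intersection when the elements arrive in random order and can be seen and rejected.

**Hard Instances.** Our instances are shaped after two bad examples for particular greedy rules, those of Dyer and Frieze [DF91] and of Goel and Mehta [GM08]. Dughmi, Kalayci, and Patel [DKP24] used random linear maps over finite fields to obtain hardness under pairwise independent priors. We use such maps to make the two examples hard for all adaptive algorithms.

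## 2 Preliminary

**Model.** The algorithm knows a finite ground set $N$, $k$ matroids on $N$, and weights $w_e\ge0$. A set $E\subseteq N$ of existing elements is hidden. The algorithm holds a common independent set $I$, initially empty. It may query any $e\notin I$ for which $I+e$ is a common independent set, and must add $e$ to $I$ if $e\in E$.

Let $\mathsf{ALG}$ be the final weight of $I$, and $\mathsf{OPT}$ the weight of a heaviest common independent set $I^*\subseteq E$. An algorithm is $F$-competitive if $\mathbf E[\mathsf{ALG}]\ge F\cdot\mathsf{OPT}$ on every instance. In the query-commit model, each element belongs to $E$ independently with a known probability, and the benchmark is $\mathbf E[\mathsf{OPT}]$.

In the bipartite cases, $N=L\times R$, and $\delta(z)$ denotes the pairs containing vertex $z$.

- *Local constraints.* Every vertex $z$ has a matroid $\mathcal M_z$ on $\delta(z)$, in which $I\cap\delta(z)$ must be independent.
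- *One-sided constraint.* The set $I$ is a matching whose right endpoints are independent in a matroid on $R$.
- *Two-sided constraint.* In addition, the left endpoints are independent in a matroid on $L$.

Each case is the intersection of a left matroid $\mathcal M_L$ and a right matroid $\mathcal M_R$ on $N$. In the first two cases, $\mathcal M_L$ is a direct sum over the left vertices. In the first case, $\mathcal M_R$ is also a direct sum over the right vertices.

**Non-adaptive Algorithm.** Our algorithms fix an order of $N$ and query each element that is feasible at its turn. Descending order of weight is $1/k$-competitive, by the classical analysis of greedy [KH78]. In a *run without $z$*, we delete $\delta(z)$ from $E$ and keep the order. Spans are always taken in the matroids on all of $N$.

**Gain Sharing.** We split the weight of each accepted edge into two gains. The next lemma takes the place of weak duality.

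**Lemma 2.1.** *In a matroid, let $S$ be independent and let each $f\in I$ have a gain $\alpha_f\ge0$. Suppose each $e\in S$ has a number $t_e\ge0$ such that either $t_e=0$ or $e$ is spanned by $\{f\in I:\alpha_f\ge t_e\}$. Then $\sum_{f\in I}\alpha_f\ge\sum_{e\in S}t_e$.*

*Proof.* For $t>0$, the independent set $\{e\in S:t_e\ge t\}$ is spanned by $\{f\in I:\alpha_f\ge t\}$, so it is no larger. Integrate over $t$. ∎

## 3 Ranking under Matroid Constraints

Every vertex $z$ draws an independent uniform rank $y_z\in[0,1)$. We use two known orders.

> **Perturbed Greedy** [TWZ23], for a one-sided constraint. Query in descending order of $\hat w_{uv}=(1-\mathrm e^{y_u-1})w_{uv}$, where $u\in L$. Break ties in a fixed way. An accepted edge gives $\hat w_{uv}$ to the right side and $\mathrm e^{y_u-1}w_{uv}$ to $u$.
>
> **Ranking**, for local constraints and unit weights. Query in ascending order of $y_u+y_v$. An accepted edge gives $g(y_u,y_v)$ to $u$ and $g(y_v,y_u)$ to $v$, where
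> $$g(x,y)=\tfrac12+c\,(x-y),\qquad c=\tfrac49 .$$

In both cases the gains are non-negative and sum to the weight of the edge. We set $g(x,\infty)=0$.

### 3.1 Structural Monotonicity

The following is the matroid form of the usual alternating-path argument.

**Lemma 3.1.** *Suppose $\mathcal M_L$ is a direct sum over the left vertices, and let $u\in L$. After any prefix of the order, let $I$ and $I'$ be the sets accepted in the runs with and without $u$. Then $\mathrm{span}_R(I')\subseteq\mathrm{span}_R(I)$. The same holds with the sides exchanged.*

*Proof.* We prove the claim by induction, together with $\mathrm{span}_L(I\setminus\delta(u))\subseteq\mathrm{span}_L(I')$. Both inclusions are preserved by an edge of $\delta(u)$, and by an edge that the two runs treat alike. Consider any other edge $e\in E$. By the direct sum assumption, $e\in\mathrm{span}_L(I)$ if and only if $e\in\mathrm{span}_L(I\setminus\delta(u))$.

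If only the run without $u$ accepts $e$, then $e\notin\mathrm{span}_L(I')$, so $e\notin\mathrm{span}_L(I)$. The other run therefore rejected $e$ because $e\in\mathrm{span}_R(I)$.

If only the run with $u$ accepts $e$, then $e\notin\mathrm{span}_R(I)$, so $e\notin\mathrm{span}_R(I')$. The other run therefore rejected $e$ because $e\in\mathrm{span}_L(I')$.

In each case both inclusions persist. ∎

### 3.2 A One-Sided Constraint

The analysis of [TWZ23] now carries over.

**Theorem 3.2.** *Perturbed Greedy is $(1-1/\mathrm e)$-competitive under a one-sided constraint, for arbitrary edge weights.*

*Proof.* Let $e=(u,v)\in I^*$. In the run without $u$, let $t_e$ be the perturbed weight of the edge whose acceptance first makes $e$ spanned in $\mathcal M_R$. Put $t_e=0$ if this never happens. The number $t_e$ does not depend on $y_u$. By Lemmas 3.1 and 2.1, the right side gains at least $\sum_{e\in I^*}t_e$.

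Fix all ranks except $y_u$, and suppose that $\hat w_e>t_e$. If $u$ is matched before the turn of $e$, its edge weighs at least $w_e$. Otherwise the runs with and without $u$ have agreed so far, and $e$ is accepted. Either way, $u$ gains at least $\mathrm e^{y_u-1}w_e$.

The ranks with $\hat w_e>t_e$ form an interval $[0,s)$, and $t_e\ge(1-\mathrm e^{s-1})w_e$. Hence $t_e$ plus the expected gain of $u$ is at least
$$(1-\mathrm e^{s-1})w_e+w_e\int_0^s\mathrm e^{y-1}\,dy=(1-1/\mathrm e)\,w_e .$$
Sum over the edges of $I^*$, whose left endpoints are distinct. ∎

### 3.3 Local Constraints: Lower Bounds for the Gains

Consider Ranking and an edge $e=(u,v)\in I^*$. Fix the other ranks, and write $x=y_u$ and $y=y_v$. We ignore ties, which have probability zero.

Each vertex sees its edges in ascending order of the other endpoint's rank. By induction, whether $(u',v')$ is accepted depends only on the left vertices of rank at most $y_{u'}$ and the right vertices of rank at most $y_{v'}$. We call this property *locality*.

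**Definition 3.3 (Marginal Ranks).** In the run without $v$, let $\beta(x)$ be the least $t$ such that $e$ is spanned in $\mathcal M_u$ by the accepted edges $(u,v')$ with $y_{v'}\le t$. Put $\beta(x)=\infty$ if there is no such $t$. Define $\theta(y)$ in the same way from $\mathcal M_v$ and the run without $u$.

**Lemma 3.4.** *The functions $\beta$ and $\theta$ are non-decreasing. The edge $e$ is accepted if and only if $y<\beta(x)$ and $x<\theta(y)$.*

*Proof.* Consider the run without both $u$ and $v$. Call $(u,v')\in E\setminus\{e\}$ *available at $x$* if it is not spanned in $\mathcal M_{v'}$ by the edges accepted in that run with left rank below $x$.

By locality, in the run without $v$, the available edges are exactly the edges of $u$ that are feasible at their right endpoints at their turn. Vertex $u$ selects among them greedily. So for every $t$, its accepted edges of right rank at most $t$ have the same span as its available edges of right rank at most $t$. The available set shrinks as $x$ grows, so $\beta$ is non-decreasing.

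By locality again, the edges accepted at $u$ before the turn of $e$ are the same with and without $v$. They fail to span $e$ exactly when $y<\beta(x)$. The arguments at $v$ are symmetric. ∎

Define
$$(a_e,b_e)=\begin{cases}\big(g(x,y),\ g(y,x)\big)&\text{if } y<\beta(x)\text{ and }x<\theta(y),\\ \big(g(x,\beta(x)),\ g(y,\theta(y))\big)&\text{otherwise.}\end{cases}$$

**Lemma 3.5.** *In every run, $\mathsf{ALG}\ge\sum_{e\in I^*}(a_e+b_e)$.*

*Proof.* We claim that if $a_e>0$, then $e$ is spanned in $\mathcal M_u$ by accepted edges that each give $u$ at least $a_e$. In the first case of the definition, $e$ itself is such an edge.

In the second case, $\beta(x)=y_{v'}$ for some vertex $v'$. Apply Lemma 3.1 to the insertion of $v$ and the prefix ending at $(u,v')$. It shows that in the actual run, $e$ is spanned in $\mathcal M_u$ by accepted edges of right rank at most $\beta(x)$. The claim follows because $g$ decreases in its second argument.

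By Lemma 2.1, the total gain of $u$ is at least $\sum_{e\in I^*\cap\delta(u)}a_e$. Argue in the same way at the right vertices, and sum. ∎

## 4 Analytical Competitive Analysis

**Theorem 4.1.** *Ranking is $0.69$-competitive under local constraints and unit weights.*

By Lemma 3.5, it suffices to show that the loss $\ell(x,y)=1-a_e-b_e$ has integral at most $0.31$ over the unit square. Let $\gamma$ and $\tau$ be the lengths of the initial intervals on which $\beta$ and $\theta$ are finite. We first eliminate the two curves, and then optimize over these two numbers.

**Lemma 4.2.** *With $s=\gamma+\tau$ and $d=|\gamma-\tau|$, the integral of $\ell$ is at most*
$$\Lambda(s,d)=\frac s2-\frac{2s^2}{9}+\frac{(s^2-d^2)(3-2s)}{36}+\frac4{27}(s-1)_+^3+\frac1{27}\Big(d-\frac18\Big)_+^3 ,$$
*where $t_+=\max\{t,0\}$.*

*Proof.* Write $\beta=\beta(x)$ and $\theta=\theta(y)$. If $x>\gamma$ and $y>\tau$, then $\ell=0$. If $x<\gamma$ and $y>\tau$, then $\ell=\mathbf 1_{y>\beta}\,(\frac12+c(\beta-x))$. The case $x>\gamma$, $y<\tau$ is symmetric.

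For $x<\gamma$ and $y<\tau$, we claim that $\ell\le c(\phi_u+\phi_v)$, where
$$\phi_u=\mathbf 1_{y>\beta}\,(\beta-y+\gamma-x)+(\beta-\tau)_+,\qquad \phi_v=\mathbf 1_{x>\theta}\,(\theta-x+\tau-y)+(\theta-\gamma)_+ .$$
If $e$ is accepted, then $\ell=0$ and both indicators vanish, so the claim holds. Otherwise $\ell=c(\beta-y+\theta-x)$. If both indicators equal one, the claim follows from $x<\gamma$ and $y<\tau$. If only the first equals one, it follows from $\theta\le\gamma+(\theta-\gamma)_+$. The remaining case is symmetric.

Thus the integral of $\ell$ is at most $\int_0^\gamma F(x,\beta(x))\,dx$ plus the symmetric term, where
$$F(x,\beta)=(1-\max\{\beta,\tau\})\Big(\frac12+c(\beta-x)\Big)+c\int_0^\tau\phi_u\,dy .$$
For $\eta\ge0$, expanding and using $\frac1{2c}-1=\frac18$ gives
$$\begin{aligned}F(x,\tau-\eta)-F(x,\tau)&=c\Big(\eta(s-1-x)-\frac{\eta^2}2\Big)\le\frac c2(s-1-x)_+^2,\\ F(x,\tau+\eta)-F(x,\tau)&=c\Big(\eta\big(x-\tau-\tfrac18\big)-\eta^2\Big)\le\frac c4\big(x-\tau-\tfrac18\big)_+^2 .\end{aligned}$$
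Therefore
$$\int_0^\gamma F(x,\beta(x))\,dx\le\gamma(1-\tau)\Big(\frac12+c\big(\tau-\tfrac\gamma2\big)\Big)+\frac c6(s-1)_+^3+\frac c{12}\big(\gamma-\tau-\tfrac18\big)_+^3 .$$
Add the symmetric bound. The two leading terms sum to $\frac s2-\frac{2s^2}9+\gamma\tau\cdot\frac{3-2s}9$, and $\gamma\tau=(s^2-d^2)/4$. ∎

*Proof of Theorem 4.1.* We have $0\le d\le\min\{s,2-s\}$. For fixed $s$, the function $\Lambda$ is convex in $d^2$. So only the two extreme values of $d$ matter. When $s\ge1$, write $s=1+t$ with $t\in[0,1]$.

- **$s\le1$, $d=0$.** Here $\Lambda=\frac s2-\frac{5s^2}{36}-\frac{s^3}{18}$ increases in $s$, so $\Lambda\le\frac{11}{36}<0.306$.

- **$s\le1$, $d=s$.** Here $\Lambda=\frac s2-\frac{2s^2}9+\frac1{27}(s-\frac18)_+^3$ increases in $s$, so $\Lambda\le\frac5{18}+\frac{343}{13824}<0.3026$.

- **$s=1+t$, $d=0$.** Using $t^3\le t^2$,
$$\Lambda=\frac{11}{36}+\frac t{18}-\frac{11t^2}{36}+\frac{5t^3}{54}\le\frac{11}{36}+\frac t{18}-\frac{23t^2}{108}\le\frac{11}{36}+\frac1{276}<0.31 .$$

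- **$s=1+t$, $d=1-t$.** Here $\Lambda=\frac5{18}+\frac t6-\frac{4t^2}9+\frac{4t^3}{27}+\frac1{27}(\frac78-t)_+^3$. The inequality $(a-t)_+^3\le a^3-3a^2t+3at^2$ with $a=\frac78$ gives
$$\Lambda\le0.3026+\frac{47t}{576}-\frac{25t^2}{72}+\frac{4t^3}{27}.$$
For $t\le\frac12$, the last three terms sum to at most $0.082t-0.27t^2<0.007$. For $t\ge\frac12$, they sum to at most $0.082t-0.19t^2<0$.

In every case $\Lambda<0.31$. ∎

When every left vertex has capacity one, Ranking can be run online. The left vertices are items arriving in random order, and the right vertices are agents. Each item goes to the lowest-ranked agent whose bundle remains independent. By locality this produces the same allocation, which proves the claim about matroid rank valuations in Section 1.1.

## 5 Hardness Results

All instances in this section are unweighted and use linear matroids. By Yao's principle, it suffices to bound deterministic adaptive algorithms on a random instance. In particular, the bounds hold even if the algorithm knows the correlated distribution of $E$.

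### 5.1 Hiding Subspaces

Fix integers $n\ge3$ and $K\ge1$. For a prime $q$, let $V=\mathbb F_q^{nK}$. Let $A_1,\dots,A_K:\mathbb F_q^n\to V$ be independent uniformly random linear maps. Throughout, $o(1)$ refers to $q\to\infty$ with all other parameters fixed.

Fix an ordered list of $m$ *items*. Each item has a fixed label and $r$ coordinates. A coordinate is either *free* or *attached* to one of the maps, and an item uses each map at most once. The *position* of an item is its label together with the values of its coordinates in $V$. We compare two distributions of the positions.

- In the **planted model**, a free coordinate is uniform in $V$. A coordinate attached to $A_h$ equals $A_h\xi$ for a uniform $\xi\in\mathbb F_q^n$. All these choices are independent.
- In the **null model**, all coordinates are independent and uniform in $V$.

**Fact 5.1.** *If a collection of items uses each map at most $n$ times, then the distributions of its positions in the two models are within total variation distance $\varepsilon_q=K/(q-1)$.*

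*Proof.* At most $n$ uniform vectors of $\mathbb F_q^n$ are linearly dependent with probability at most $\sum_{j=0}^{n-1}q^{j-n}<1/(q-1)$. A uniformly random linear map sends linearly independent vectors to independent uniform vectors. ∎

A *search* is a deterministic adaptive procedure with finitely many steps. In each step it names a position and a set $S$ of undiscovered items. It *discovers* the first item of $S$ at that position, or learns that there is none.

**Lemma 5.2 (Hiding).** *Suppose that, for each $h$, a search never discovers more than $n-2$ items that use $A_h$. Then the distributions of the sequence of discovered items in the two models are within total variation distance $o(1)$, uniformly over all such searches.*

There is no bound on the number of failed steps. The search may test a constant fraction of all positions, and the proof must account for what these failures reveal.

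*Proof.* Fix a sequence $J$ of distinct items that uses each map at most $n-2$ times. Let $z$ denote their positions. Run the search with all items outside $J$ absent, and let $\chi(z)\in\{0,1\}$ indicate that this run discovers exactly the sequence $J$.

The actual run discovers exactly $J$ if and only if $\chi(z)=1$ and no item outside $J$ changes an answer of that run. An item $i\notin J$ changes an answer when it belongs to the named set, lies at the named position, and precedes the item returned, if any. This is a condition on $z$ and the position of $i$ alone. So there are sets $P_i(z)$ such that
$$\text{the search discovers exactly }J\iff\chi(z)=1\text{ and every }i\notin J\text{ lies in }P_i(z).$$

Let $\nu_i(z)$ be the probability that $i$ lies in $P_i(z)$ in the null model. Let $\mu_i$ be the corresponding probability in the planted model, given $z$ and the maps. The items are independent given the maps, so
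$$\Pr_{\rm planted}[J]=\mathbf E_{\rm planted}\Big[\chi(z)\prod_{i\notin J}\mu_i\Big],\qquad \Pr_{\rm null}[J]=\mathbf E_{\rm null}\Big[\chi(z)\prod_{i\notin J}\nu_i(z)\Big].$$

Let $z'$ and $z''$ be the positions of two fresh copies of item $i$, drawn with the same maps. Then
$$\mathbf E_{\rm planted}\big[(\mu_i-\nu_i(z))^2\big]=\mathbf E_{\rm planted}\big[(\mathbf 1_{z'\in P_i(z)}-\nu_i(z))(\mathbf 1_{z''\in P_i(z)}-\nu_i(z))\big].$$
The items of $J$ and the two copies use each map at most $n$ times. The expectation on the right is zero in the null model, so it is at most $2\varepsilon_q$ by Fact 5.1.

All factors in the products lie in $[0,1]$. Replace each $\mu_i$ by $\nu_i(z)$, and then apply Fact 5.1 to $z$. This gives
$$\big|\Pr_{\rm planted}[J]-\Pr_{\rm null}[J]\big|\le m\sqrt{2\varepsilon_q}+\varepsilon_q .$$
The number of sequences $J$ does not depend on $q$, so the lemma follows. ∎

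### 5.2 Greedy Is Optimal for Matroid Intersection

**Theorem 5.3.** *For every $k\ge2$, no algorithm has a competitive ratio above $1/k$ for the oblivious intersection of $k$ linear matroids. In particular, no algorithm beats $1/2$ under a two-sided constraint.*

*Proof.* Take $K=r=k$, give all items the same label, and let $N=V^k$. A set is independent in the $j$-th matroid if the $j$-th coordinates of its elements are distinct and linearly independent. For $k=2$ this is a two-sided constraint, with $L$ and $R$ two copies of $V$. The set $E$ consists of the positions of the following items.

- There are $\lambda$ *bad* items. For every $j$, their $j$-th coordinate is attached to $A_j$.
- For each $j$ there are $n$ *good* items. Their $j$-th coordinate is attached to $A_j$, and the other coordinates are free.

The good items use each map $n$ times. By Fact 5.1, with probability $1-o(1)$ their $j$-th coordinates form a basis of $V$ for every $j$. Hence $\mathbf E[\mathsf{OPT}]=(1-o(1))kn$.

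An algorithm stopped at its $(n-2)$-th success is a search, with $S$ always the set of all undiscovered items. In the null model, the positions are independent, identically distributed, and distinct with probability $1-o(1)$. When they are distinct, the run depends only on the set of positions. By symmetry, the search discovers a good item with probability at most $n\cdot kn/\lambda+o(1)$. By Lemma 5.2, the same bound holds in the planted model.

Suppose the search discovers no good item. If it has fewer than $n-2$ successes, then $\mathsf{ALG}<n$. Otherwise, the accepted elements occupy $n-2$ dimensions of the image of $A_j$ in the $j$-th matroid, for every $j$. Each element of $E$ has its $j$-th coordinate in the image of $A_j$ for some $j$. So at most $2k$ more elements can be accepted. Since $\mathsf{ALG}\le kn$ always holds,
$$\frac{\mathbf E[\mathsf{ALG}]}{\mathbf E[\mathsf{OPT}]}\le\frac{n+2k}{kn}+\frac{kn^2}{\lambda}+o(1).$$
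Choose $n$ large, then $\lambda$ large, and then $q$ large. ∎

### 5.3 A Tight Bound for a One-Sided Constraint

**Theorem 5.4.** *No algorithm has a competitive ratio above $1-1/\mathrm e$ under a one-sided constraint.*

**The instance.** Let $|L|=nK$, and let $R=V$ with its linear matroid. Each $u\in L$ draws a hidden *group* $\sigma_u\in\{1,\dots,K\}$, uniformly and independently. Fix an integer $\lambda\ge2$.

For each $u\in L$ and $h\le K$, create $\lambda^h$ items with label $u$ and one coordinate, attached to $A_h$. Their positions are pairs in $L\times R$. The items attached to $A_h$ form *block $h$*. An item of block $h$ with label $u$ is *real* if $\sigma_u\le h$. The set $E$ consists of the positions of the real items.

To bound the optimum, take up to $n$ vertices from each group $h$, and one item of block $h$ for each of them. By Fact 5.1, the right endpoints are linearly independent with probability $1-o(1)$. Each group size has mean $n$ and variance at most $n$. Hence
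$$\mathbf E[\mathsf{OPT}]\ge(1-o(1))\,K(n-\sqrt n).\tag{1}$$

**Reduction to a search.** A block is *open* until $n-2$ of its items have been discovered, and *closed* afterwards. We answer a query in two steps. First we look for an undiscovered real item of an open block at the queried position, and discover the first such item. If there is none, we check the real items of the closed blocks.

When block $h$ closes, the matching occupies $n-2$ dimensions of the image of $A_h$. So the second step succeeds at most twice per block. If $X$ is the number of discoveries, then
$$\mathsf{ALG}\le X+2K.\tag{2}$$

Lemma 5.2 does not allow the second step, so we simulate it. Let $\Omega_h$ consist of $A_h$ and the positions of all items of block $h$. These variables are independent of one another and of $\sigma$.

At the moment block $h$ closes, condition on $\sigma$, on the transcript including the discovered items, and on $\Omega_{h'}$ for the blocks closed earlier. Each answer to a first step is a conjunction of conditions on single items. So $\Omega_h$ is conditionally independent of the other open blocks. Its conditional law is determined by the transcript and by the set $\{u:\sigma_u\le h\}$.

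We now draw a fresh copy of $\Omega_h$ from this law, using an independent seed, and use the copy in all later second steps. This does not change the distribution of the run. For transcripts on which the law is undefined, we treat the closed block as empty.

For fixed $\sigma$ and fixed seeds, the modified run accesses the original items only through first steps. It is therefore a search to which Lemma 5.2 applies. Since $X\le nK$, it suffices to bound $\mathbf E[X]$ for this run in the null model, up to an additive $o(1)$.

**The null model.** Define the *sequential run* like the modified run, except that the first step looks only at the highest open block. *Phase $h$* is the period in which that block is $h$. The phases occur in the order $K,K-1,\dots$

**Lemma 5.5.** *In the null model, the modified run and the sequential run differ with probability at most $2nK^2/\lambda+o(1)$.*

*Proof.* Couple the runs with the same groups, positions, and seeds. At their first difference, the sequential run is in some phase $h$ and queries the position of a real item of a lower block. The label $u$ of this item satisfies $\sigma_u<h$.

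Fix $\sigma$, and fix $u$ and $h$ with $\sigma_u<h$. Let $T$ be the set of positions with label $u$ that the sequential run queries in phase $h$. The $\lambda^h$ items of $u$ in block $h$ are real. The queries do not depend on their positions until one of them is hit. At that moment $u$ is matched, and it is never queried again. Therefore
$$\frac{\mathbf E|T|}{|V|}\le\frac1{|V|}\sum_{t=0}^{|V|-1}\Big(1-\frac t{|V|}\Big)^{\lambda^h}\le\lambda^{-h}+o(1).$$
Vertex $u$ has at most $2\lambda^{h-1}$ items in lower blocks. Their positions are uniform and independent of $T$. So one of them lies in $T$ with probability at most $2/\lambda+o(1)$. Take a union bound over the $nK^2$ pairs $(u,h)$. ∎

**Lemma 5.6.** *In the null model, the sequential run satisfies*
$$\mathbf E[X]\le n\sum_{j=1}^K\min\Big\{1,\ \sum_{h=j}^K\frac1h\Big\}.$$

*Proof.* Up to the end of phase $h$, the run depends on $\sigma$ only through the sets $\{u:\sigma_u\le h'\}$ with $h'\ge h$. This includes the resampling of closed blocks. Hence, given that $u$ is matched by a discovery in phase $h$, its group is uniform on $\{1,\dots,h\}$.

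Each phase has fewer than $n$ discoveries. So the expected number of discoveries at vertices of group $j$ is at most $\sum_{h\ge j}n/h$. It is also at most $n$, the expected size of the group. Sum over $j$. ∎

*Proof of Theorem 5.4.* Combining (1), (2), and Lemmas 5.2, 5.5, and 5.6 gives
$$\frac{\mathbf E[\mathsf{ALG}]}{\mathbf E[\mathsf{OPT}]}\le\frac1{1-n^{-1/2}}\left(\frac1K\sum_{j=1}^K\min\Big\{1,\sum_{h=j}^K\frac1h\Big\}+\frac2n+\frac{2nK^2}\lambda\right)+o(1).$$
As $K\to\infty$, the first term in the parentheses tends to $\int_0^1\min\{1,-\ln t\}\,dt=1-1/\mathrm e$. Choose $K$ and $n$ large, then $\lambda$ large, and then $q$ large. ∎

Theorems 3.2, 5.3, and 5.4, together with the guarantee of greedy, prove the Main Theorem.

## 6 Discussion

### 6.1 Separating the Two Models

We use the following result of Guruganesh and Singla [GS17]. Suppose the elements of two matroids on a ground set of known size arrive in uniformly random order. Independence can be tested among the elements that have arrived, and each element must be accepted or rejected on arrival. Then a randomized algorithm finds a common independent set of expected size at least $(1/2+\delta)\,\mathsf{OPT}$, for an absolute constant $\delta>0$.

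*Proof of the Corollary.* Given a query-commit instance, fix the coins of that algorithm and feed it all of $N$ in random order. Absent elements are presented as loops. Before presenting $e$, compute whether the algorithm would accept $e$ if it were present. If it would, query $e$ and report the true outcome. Otherwise, decide the presence of $e$ by a private coin with the same probability.

In both cases, $e$ is reported present with the correct probability, independently of the past. So the reported set has the same distribution as $E$, independently of the order and of the algorithm's coins. The accepted elements are exactly the successful queries. This gives the ratio $1/2+\delta$ in the query-commit model. The oblivious ratio is $1/2$ by Theorem 5.3. ∎

Independence helps here because it lets the algorithm simulate an element that it does not wish to take.

### 6.2 When Random Ranks Help

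In an ordinary matching, a contested set of vertices is used up in order of rank. It becomes gradually less attractive, and uncontested vertices get their chance. A hidden subspace over a large field does not behave this way. Its lowest-ranked vectors already span it, so it remains attractive until it is exhausted.

A linear matroid on one side therefore cancels the benefit of the ranks on that side. The optimal ratio falls to $1-1/\mathrm e$ when one side is affected, and to $1/2$ when both are. Local matroids leave the ranks effective, because each edge has its own pair of endpoints. Simplicity of the graph is needed in Theorem 4.1: two vertices joined by parallel edges can encode any instance of matroid intersection.

## 7 Conclusion and Open Questions

We found the optimal oblivious ratios for bipartite matching with a matroid on one or both sides, and for the intersection of any number of matroids. We separated the oblivious and query-commit models for unweighted matroid intersection. We also showed that Ranking stays above $1-1/\mathrm e$ under arbitrary local matroids.

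The optimal ratio for ordinary matchings is still unknown. Our hard instances need large fields, and it would be interesting to decide whether they have binary or graphic analogues. Finally, Lemma 3.4 relies on unit weights. We do not know whether $1-1/\mathrm e$ can be beaten under local constraints with arbitrary edge weights.
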